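\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\hM}{\widehat M}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
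\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\begin{center}
{\Large\bf Quantum $Z$-algebras and Irreducible Modules of\\[2mm]
the Deformed Coset $W$-algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A level-$k$ module of the elliptic algebra $U_{q,p}(\gh)$ induced from a
module $W$ of the quantum $Z$-algebra is known to be irreducible exactly when
$W$ is. We prove that this remains true when the module is cut down to a single
sector of fixed weight and dynamical parameter, and $U_{q,p}(\gh)$ is cut down
to the deformed $W$-algebra of the coset
$\gh\oplus\gh\supset(\gh)_{\rm diag}$. In fact the sector has the same
submodules and homomorphisms as $W$. This holds for every untwisted $\gh$,
every real level outside a finite subset of $[-h^\vee,0]$, every $W$ with
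finite dimensional weight spaces, and generic dynamical parameter. For
$B_l^{(1)}$ at level 1 we also give a Miura formula for a deformation of the odd
generator of the $W\!B_l$-algebra, and prove the conjecture of Farghly, Konno
and Oshima.
\end{abstract}

\section{Introduction}

The elliptic algebra $U_{q,p}(\gh)$ \cite{Ko98,JKOS} plays two roles. It is an
elliptic quantum group, and its level-$k$ currents $e_j(w),f_j(w)$ deform the
screening currents of the coset $\gh\oplus\gh\supset(\gh)_{\rm diag}$ with level
$(r-h^\vee-k,k)$, where $p=q^{2r}$. The deformed $W$-algebra of this coset is
accordingly defined as the commutant of the screening operators. See
\cite[Sec.~3]{Ko24}.

Extending the work of Lepowsky and Wilson \cite{LW} and of Jing \cite{Jing},
Farghly, Konno and Oshima proved that for $k\ne0$ induction from the dynamical
quantum $Z$-algebra to $U_{q,p}(\gh)$ is an equivalence of categories. In
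particular, the module induced from a module $W$ of the quantum $Z$-algebra
$Z_k$ is irreducible if and only if $W$ is
\cite[Theorem 3.11, Proposition 4.4]{FKO}. A toroidal version was later
obtained in \cite{KO2}.

The induced module is a direct sum of infinitely many sectors
$\F_{\gamma,\kappa}$, labelled by the weight and the dynamical parameter. The
deformed $W$-algebra preserves each sector, and the theorem of \cite{FKO} says
nothing about the sectors as $W$-modules. For simply laced $\gh$ and integrable
modules of level 1 they are the Fock modules of \cite{FF,AKOS,FR}, which can be
studied through a determinant formula \cite{BP}. For $B_l^{(1)}$ at level 1 it
was conjectured in \cite{FKO} that they are irreducible modules of a deformation
of the $W\!B_l$-algebra of Fateev and Lukyanov \cite{FL}. We know of no
published irreducibility result for the deformed algebras at higher level. At
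$q=1$, irreducibility of the multiplicity spaces of diagonal cosets is an old
expectation \cite{BS}. For the multiplicity spaces of Weyl modules at generic
level see \cite{ACL,CN}.

The aim of this paper is to show that the $Z$-algebra also controls the
individual sectors. Let $\gh$ be any untwisted affine Lie algebra and let $W$
have finite dimensional weight spaces. No integrability is assumed. For generic
dynamical parameter we prove that the $W$-currents induce, between any two
homogeneous components of a sector, all the linear maps which the whole algebra
induces (Theorem \ref{density}). It follows that the $W$-submodules of
\emph{any one} sector are in bijection with the $Z_k$-submodules of $W$, and
likewise for homomorphisms (Theorem \ref{main}). Among the real levels only
finitely many, all in $[-h^\vee,0]$, are excluded. For $B_l^{(1)}$ at level 1 we
then construct an explicit odd current which tends to the generator of $W\!B_l$,
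and we prove both parts of the conjecture of \cite{FKO} (Theorem \ref{WB}).

Several ingredients come from earlier work. Deformed $W$-currents were obtained
by fusing vertex operators in \cite{JS,KK}, and vertex operators for the
Drinfeld comultiplication \cite{DI} were used for this purpose in
\cite{KO1,Ko24}. Our vertex operators are the quantum currents of \cite{RS},
which exist on every module. Proposition \ref{miki} is a version of Miki's
formula \cite{Miki} for them. The reordering argument in Sec.~4.3 is familiar
from vertex algebras \cite{DM}. The main new step is to let the auxiliary module
wind around the level-$k$ module an arbitrary number of times. A
non-archimedean spectral argument then separates the resulting family of
$W$-currents into their elementary terms.

Our results have the following limits. We do not treat the excluded levels, and
we do not determine the exceptional values of the dynamical parameter. In
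Sections 2--4 the nome $p$ is an indeterminate, as in \cite{FKO}. The deformed
algebras are given by generating currents, and we do not discuss their defining
relations.

In Section 2 we recall the induced modules. In Section 3 we construct the
$W$-currents. Section 4 contains the main theorem and its proof, and Section 5
treats the $B_l^{(1)}$ case. The facts on $U_q(\gh)$ which we quote are stated
in the Appendix.

\section{The Induced $U_{q,p}(\gh)$-Modules}

\subsection{Notation}
Let $\g$ be a simple Lie algebra with simple roots $\al_i$
$(i\in I=\{1,\dots,l\})$, root lattice $\cQ$, dual Coxeter number $h^\vee$ and
lacing number $r^\vee$. Long roots have square length $2$. (For $C_l$ this
rescales the parameter $q$ of \cite{FKO}.) We set $b_{ij}=(\al_i,\al_j)$ and
$d_i=b_{ii}/2$. We fix $q=e^\hbar$ with $|q|<1$ and write
\[
\{x\}=q^x-q^{-x},\qquad [x]=\{x\}/\{1\},\qquad \delta(z)=\sum_{n\in\Z}z^n .
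\]
``Generic'' means outside a countable union of analytic hypersurfaces.

The algebra $U_q=U_q(\gh)$ is generated by $d$, a central element $C^{\pm1}$ and
the modes of $x_i^\pm(w)=\sum_n x^\pm_{i,n}w^{-n}$ and
\[
\psi_i(w)=t_i\exp\Big(\{1\}\sum_{n>0}a_{i,n}w^{-n}\Big),\qquad
\varphi_i(w)=t_i^{-1}\exp\Big(-\{1\}\sum_{n>0}a_{i,-n}w^{n}\Big).
\]
On a vector of weight $\la$ and level $k$ we have $t_i=q^{(\al_i,\la)}$ and
$C=q^k$. The commutators $[a_{i,m},a_{j,n}]$ are central, and
\begin{gather}
[a_{i,n},x^+_{j,m}]=\frac{[b_{ij}n]}{n}C^{-|n|}x^+_{j,m+n},\qquad
[a_{i,n},x^-_{j,m}]=-\frac{[b_{ij}n]}{n}x^-_{j,m+n},\label{ax}\\
(z-q^{\pm b_{ij}}w)x_i^\pm(z)x_j^\pm(w)=(q^{\pm b_{ij}}z-w)x_j^\pm(w)x_i^\pm(z),
\label{xx}\\
[x_i^+(z),x_j^-(w)]=\frac{\delta_{ij}}{\{d_i\}}
\big(\delta(C^{-1}z/w)\psi_i(w)-\delta(Cz/w)\varphi_i(w)\big).\label{xpm}
\end{gather}

Throughout, $V$ is a level-$k$ weight module of $U_q$ whose weight spaces
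$V_\la$ are finite dimensional, whose weights lie in one coset of
$\cQ+\Z\delta$, and whose $d$-grading is bounded above. Every highest weight
module is of this kind. We write $V[\gamma]$ for the sum of the $V_\la$ with
classical part $\bar\la=\gamma$, and $h$ for the operator equal to $\gamma$ on
$V[\gamma]$. The weight $\gamma$ is always taken in the $\cQ$-coset of the
classical weights of $V$.

\begin{dfn}
The level $k\in\C$ is regular if
\[
q^{2k+h^\vee}\ne-1\quad\text{and}\quad
q^{2k+h^\vee}\ne q^{m/r^\vee}\quad(m\in\Z,\ |m|\le r^\vee h^\vee).
\]
\end{dfn}
A regular level satisfies $C^2\ne1$. Every real $k$ outside
$[-h^\vee,0]\cap\frac1{2r^\vee}\Z$ is regular.

\subsection{The elliptic currents}
Let $\K=\C((p))$, $p^*=pC^{-2}$ and $V_\K=V\otimes\K$. For a weight $\mu$ of
$\g$ set
\[
\cV(\mu)=\bigoplus_{\gamma}\bigoplus_{\kappa\in\cQ}\F_{\gamma,\kappa},\qquad
\F_{\gamma,\kappa}=V_\K[\gamma]\otimes e^{Q_{\mu+\kappa}} .
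\]
The dynamical parameter $P$ acts on $\F_{\gamma,\kappa}$ as $\mu+\kappa$. Put
\[
u_j(w)=\prod_{m\ge1}t_j^{-1}\psi_j(p^{-m}w),\qquad
v_j(w)=\prod_{m\ge1}t_j\varphi_j(p^{*m}w).
\]
Then $U_{q,p}(\gh)$ acts on $\cV(\mu)$ \cite{JKOS} by
\begin{equation}\label{dress}
e_j(w)=v_j(Cw)x_j^+(w)e^{-Q_{\al_j}},\qquad f_j(w)=x_j^-(w)u_j(w),
\end{equation}
together with $K_j^\pm=t_j^{\mp1}e^{-Q_{\al_j}}$, $\al_{j,n}=a_{j,n}$ and
$\al_{j,-n}=\frac{1-p^n}{1-p^{*n}}a_{j,-n}$ for $n>0$.

Suppose that $C$ is not a root of unity, so that $Z_k$ is defined. Then
$V=\F_{\al,k}\otimes W$, where $\F_{\al,k}$ is the boson Fock space and $W$ is
the vacuum space, and $V\leftrightarrow W$ is an equivalence between
$U_q$-modules and $Z_k$-modules \cite{Jing,FKO}. In this case $\cV(\mu)$ is the
module induced from $W$ in \cite[Sec.~4.1]{FKO}, with the functions of the
dynamical parameters evaluated.

We write formally $p=q^{2r}$ and $p^*=q^{2r^*}$, $r^*=r-k$. The screening
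currents are
\[
E_j(w)=e_j(w)\,w^{-((P,\al_j)-d_j)/r^*},\qquad
F_j(w)=f_j(w)\,w^{((P+h,\al_j)-d_j)/r}.
\]
\begin{dfn}\label{Wcur}
A current $T(\zeta)$ commuting with $P$ and $h$ is a $W$-current if for all
$j\in I$
\[
[T(\zeta),F_j(w)]=S_j(w)-S_j(pw),\qquad
[T(\zeta),E_j(w)]=S'_j(w)-S'_j(p^*w),
\]
where $S_j,S_j'$ are annihilated by nonzero polynomials in $w/\zeta$.
\end{dfn}

\section{The Deformed $W$-Currents}

In this section and the next $k$ is regular. Fix $i\in I$, let $X=X_i$ be the
$i$-th fundamental module, and set $Y=X^*$ and $\theta=q^{-2h^\vee}$, so that
$Y^*\cong X_\theta$. By (A3) the modules
\[
M=X_{C^2}\otimes X^*,\qquad M'=Y_{C^2}\otimes Y^*
\]
are irreducible. Since the Grothendieck ring is commutative,
$(M')^*\cong M_\theta$. Thus there is a nondegenerate invariant pairing
$M_{\theta z}\otimes M'_z\to\C$, and its canonical element spans the invariants
of $M'_z\otimes M_{\theta z}$.

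\subsection{The vertex operators}
We use the standard comultiplication and the braidings $c_{A,B}$ of (A1), and
we omit identity maps. For a finite dimensional module $N$ let
\[
A_N(z)=c_{V,N}(1_V\otimes\coev_N):\ V\longrightarrow N_{Cz}\otimes V\otimes N^*_z .
\]
On each vector of $V$ this is a polynomial in $z^{-1}$. Define intertwiners
\[
\Phi(z)=c_{X,V}A_X(z):V\to V\otimes M_z,\qquad
\Psi(z)=c_{Y^*,V}^{-1}A_Y(z):V\to M'_{z/C}\otimes V ,
\]
with values in Laurent series in $z$.

\begin{prop}\label{miki}
We have $\Psi(z')\Phi(z)=f(z/z')\,\cN(z',z)$, where $f$ is a nonzero scalar
series and the matrix elements of $\cN$ are Laurent polynomials. Moreover
\[
\cN(C^2z/\theta,z)=c_{V,M}^{-1}(\omega\otimes1_V),\qquad
\cN(z/\theta,z)=c_{M,V}(\omega'\otimes1_V),
\]
where $\omega,\omega'\in M'\otimes M$ are nonzero multiples of the canonical
element.
\end{prop}
\begin{proof}
Naturality of $c_{X,-}$ with respect to $A_Y$ and the hexagon identity give
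\begin{equation}\label{prod}
\Psi(z')\Phi(z)=c_{Y^*,V}^{-1}\;c_{X,Y^*}\;c_{X,V}\;c_{X,Y}\;A_N,\qquad
N=X_z\otimes Y_{z'} .
\end{equation}
Here $A_N=A_Y(z')A_X(z)$, the map $c_{X,Y}$ acts on $X_{Cz}\otimes Y_{Cz'}$, and
$c_{X,Y^*}$ acts on $X_{C^2z}\otimes Y^*_{z'}$. These two tensor products are
irreducible for generic $z/z'$. Hence $c_{X,Y}$ and $c_{X,Y^*}$ are scalar series
times polynomial intertwiners $R_1(z/z')$ and $R_2(z/z')$, which we choose to be
nonzero at every point. Define $\cN$ by putting $R_1,R_2$ in their place in
\eqref{prod}. Between two given weight spaces of $V$ only finitely many terms
contribute, because the factors raising the degree in $V$ act first.

Let $z'=C^2z/\theta$ and identify $Y^*_{z'}$ with $X_{C^2z}$. Since $X\otimes X$
is irreducible, $R_2$ is a nonzero scalar. So $c_{Y^*,V}^{-1}$ cancels
$c_{X,V}$. By naturality $A_N=c_{V,N^*}^{-1}(\coev_N\otimes1_V)$, and here
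$N^*=M_z$. This gives the first formula, with $\omega$ proportional to
$(R_1\otimes1)\coev_N\neq0$.

Let $z'=z/\theta$ and identify $Y^*_{z'}$ with $X_z$. Now $R_1$ lies in
$\Hom(Y^*\otimes Y,Y\otimes Y^*)\cong\End(Y\otimes Y)=\C$, so it is a nonzero
multiple of $\coev_Y\circ\ev_Y$. By naturality $\ev_YA_N=1_V\otimes\omega_0$,
where $\omega_0=(\ev_Y\otimes1)\coev_N$ is a nondegenerate invariant tensor in
$Y^*\otimes X^*$. Again by naturality,
$1_V\otimes\omega_0=c_{Y^*\otimes X^*,V}(\omega_0\otimes1_V)$ and
\[
c_{Y^*,V}^{-1}\,R_2\,c_{X,V}\,c_{Y^*\otimes X^*,V}
=c_{Y^*,V}^{-1}\,c_{Y^*\otimes X\otimes X^*,V}\,R_2=c_{M,V}\,R_2 .
\]
This gives the second formula, with $\omega'$ proportional to
$(1\otimes R_2\otimes1)(\coev_Y\otimes\omega_0)\ne0$. Finally, $\omega$ and
$\omega'$ are invariant vectors of $M'_x\otimes M_{\theta x}$ with
$x=Cz/\theta$ and $x=z/(C\theta)$, respectively.
\end{proof}

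Let $\hM=M[z^{\pm1}]$, with $d=z\partial_z$. Let $V\hot\hM$ be the completion of
$V\otimes\hM$ in which each total weight space is a direct product. We regard
$\Phi$ as a $U_q$-homomorphism $V\to V\hot\hM$. Pairing $\hM$ with the factor
$M'$ of $\Psi(Cz/\theta)$ and taking the constant term in $z$, we obtain a
homomorphism $\Psi^*:\hM\otimes V\to V$. With the twist $J$ of (A2) we set
\begin{equation}\label{tilde}
\widetilde\Phi=J\Phi,\qquad \widetilde\Psi^*=\Psi^*J^{-1},\qquad
\cL_1=J\,c_{\hM,V}\,J^{-1},\qquad \cL_2=J\,c_{V,\hM}^{-1}\,J^{-1}.
\end{equation}
These are intertwiners for the Drinfeld comultiplication $\Delta^D$. Both
$\cL_1$ and $\cL_2$ map $\hM\otimes V$ to $V\hot\hM$.

\subsection{The currents $T^i_{m,n}(\zeta)$}
Define a map $D$ in the opposite direction by
\[
D(x\otimes yz^n)=q^{(2P+\nu+\beta,\beta)}(p/C)^n\,yz^n\otimes x
\qquad(x\in V[\nu],\ y\in M_\beta).
\]
On a total weight space, all these operators are block matrices indexed by the
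weights $\beta+n\delta$ of $\hM$. The blocks are finite dimensional, $\beta$
takes finitely many values in $\cQ$, and $n$ is bounded below. The operators
\eqref{tilde} have complex entries and $D=O(p^n)$. Hence all the products below
converge $p$-adically.

We let $e_j(w)$ and $f_j(w)$ act on the two tensor products by \eqref{dress} and
$\Delta^D$. On them $h$ denotes the total classical weight.

\begin{lem}\label{Dlem}
Put $\tilde e_j(w)=v_j(w)x_j^+(w)e^{-Q_{\al_j}}$,
$S(w)=D\,(u_j(w)\otimes f_j(w))$ and
$S'(w)=(\tilde e_j(w)\otimes v_j(Cw))\,D$. Then
\begin{align*}
Df_j(w)-f_j(w)D&=S(w)-S(pw)\,q^{2(P+h,\al_j)-b_{jj}},\\
De_j(w)-e_j(w)D&=S'(w/p^*)\,q^{2(P,\al_j)-b_{jj}}-S'(w).
\end{align*}
\end{lem}
\begin{proof}
We drop the index $j$. From $\psi(w)u(w)=t\,u(pw)$ and
$v(w)\varphi(w)=t^{-1}v(w/p^*)$ we find that $f(w)$ acts by
\begin{align*}
&f(w)\otimes t\,u(pw)+u(w)\otimes f(w)&&\text{on }V\hot\hM,\\
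&u(Cw)\otimes f(w)+f(Cw)\otimes t\,u(pw)&&\text{on }\hM\otimes V,
\intertext{and that $e(w)$ acts by}
&e(w)\otimes v(Cw)+t^{-1}v(Cw/p^*)\otimes\tilde e(Cw)&&\text{on }V\hot\hM,\\
&t^{-1}v(w/p^*)\otimes e(w)+\tilde e(w)\otimes v(Cw)&&\text{on }\hM\otimes V.
\end{align*}
Moving $(p/C)^d$ to the right of a current on $\hM$ multiplies its argument by
$C/p$. Note that $C^2/p=1/p^*$. It remains to compare the powers of $q$ on
$V[\nu]\otimes M_\beta$. Put $\gamma=\nu+\beta$.

The first terms cancel in both commutators. Indeed, in both cases the exponent
in $D$ changes from $(2P+\gamma,\beta)$ to $(2P+\gamma-\al,\beta)$, which
accounts for the factor $t^{\pm1}$ on $\hM$. The second terms give the stated
formulas, because
\begin{align*}
(\al,\nu)+(2P+\gamma,\beta)-(2P+\gamma-\al,\beta-\al)&=2(P+\gamma,\al)-(\al,\al),\\
-(\al,\nu)+(2P+\gamma-\al,\beta+\al)-(2P+\gamma,\beta)&=2(P,\al)-(\al,\al).\qedhere
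\end{align*}
\end{proof}

\begin{dfn}
For $i\in I$ and $m,n\ge0$ we define
$T^i_{m,n}(\zeta)=\sum_{a\in\Z}T^i_{m,n}[a]\zeta^{-a}$ by
\[
T^i_{m,n}[a]=\widetilde\Psi^*\,z^a\,(D\cL_1)^m(D\cL_2)^n\,D\,\widetilde\Phi .
\]
We denote by $\cW$ the $\K$-algebra generated by $d$ and all $T^i_{m,n}[a]$.
\end{dfn}
The operator $T^i_{m,n}[a]$ has degree $a$, preserves each sector, and is a
Laurent polynomial in the variables $\xi_j=q^{2(P,\al_j)}$. It is natural in
$V$. A $\cW$-homomorphism between sectors of two modules is a linear map
commuting with these generators.

\begin{prop}\label{screen}
The $T^i_{m,n}(\zeta)$ are $W$-currents.
\end{prop}
\begin{proof}
The operators \eqref{tilde} and $z^a$ commute with $e_j(w)$, $f_j(w)$, $P$ and
$h$. Apply Lemma \ref{Dlem} to each of the $m+n+1$ factors $D$. The powers of
$q$ in the lemma are exactly those produced by the powers of $w$ in $F_j(w)$ and
$E_j(w)$, so we get total differences. By \eqref{ax} the modes $x^\pm_{j,n}$
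satisfy a linear recurrence on $M$. Hence $x_j^\pm(w)$ on $\hM$ is annihilated
by a nonzero polynomial in $w/z$. Since $z$ commutes with $D,\cL_1,\cL_2$ up to
scalars, the last condition of Definition \ref{Wcur} follows.
\end{proof}

\section{Irreducibility of the Sectors}

For weights $\la,\la'$ with $\la'-\la\in\Z\delta$, let
$\cU(\la',\la)\subset\Hom(V_\la,V_{\la'})$ be the space of maps induced by
elements of $U_q$.

\begin{thm}\label{density}
Let $k$ be regular. Given $V$, the following holds for generic $\mu$. For all
$\kappa\in\cQ$ and all $\la,\la'$ as above, the space of maps
$(V_\la)_\K\otimes e^{Q_{\mu+\kappa}}\to(V_{\la'})_\K\otimes e^{Q_{\mu+\kappa}}$
induced by $\cW$ is $\cU(\la',\la)\otimes\K$.
\end{thm}

\begin{thm}\label{main}
Let $k$ be regular, $q^k$ not a root of unity, and $V=\F_{\al,k}\otimes W$. For
generic $\mu$ the following hold for every $\gamma$ and $\kappa$.
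\begin{itemize}
\item[(i)] The map
$W'\mapsto(\F_{\al,k}\otimes W')[\gamma]\otimes e^{Q_{\mu+\kappa}}$ is a
bijection from the $Z_k$-submodules of $W_\K$ onto the $\cW$-submodules of
$\F_{\gamma,\kappa}$.
\item[(ii)] The sector $\F_{\gamma,\kappa}$ is an irreducible $\cW$-module if
and only if $W$ is an irreducible $Z_k$-module.
\item[(iii)] If $W=W^1\oplus W^2$ and $\F^1_{\gamma,\kappa}$,
$\F^2_{\gamma,\kappa}$ are the sectors of the summands, then
\[
\Hom_{\cW}(\F^1_{\gamma,\kappa},\F^2_{\gamma,\kappa})\cong
\Hom_{Z_k}(W^1_\K,W^2_\K).
\]
\end{itemize}
\end{thm}

In particular, if $W$ is irreducible then every sector is irreducible under the
algebra generated by $d$ and the modes of all $W$-currents.

\medskip\noindent
{\it Remark.} Some condition on $\mu$ is necessary. If $(\mu,\al_j)=d_j$, then
by Proposition \ref{screen} the kernel of $e_{j,0}$ in $\F_{\gamma,0}$ is a
$\cW$-submodule. For a Verma module with highest weight vector $x\in V[\gamma]$
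it contains $x$ but not $a_{j,-1}x$.

\subsection{A degeneration}
Fix $\gamma$. The blocks of any monomial in the $T^i_{m,n}[a]$ lie in
$\cU(\la',\la)\otimes\K[\xi_1^{\pm1},\dots,\xi_l^{\pm1}]$, because $\Theta$ and
$J$ are series in $U_q\otimes U_q$. So it suffices to show that these blocks
span $\cU(\la',\la)$ after \emph{one} specialization of the coefficient ring to
a field. Indeed, some maximal minor is then a nonzero element of
$\K[\xi^{\pm1}]$. Its zeros in $(\C^\times)^l$ lie in a hypersurface, and there
are countably many triples $(\la,\la',\kappa)$.

Choose a homomorphism $\ell:\cQ+\Z\delta\to2\Z$ which is positive on the
positive affine roots and injective on the weights of each of the $l$ modules
$\hM$. This is done by first choosing the $\ell(\al_j)$ and then taking
$\ell(\delta)$ large. We specialize to $\C((\tau))$ by
\[
p=\tau^{\ell(\delta)},\qquad \xi_j=\tau^{\ell(\al_j)} .
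\]
Take the $\C((\tau))$-span of the blocks $V_\la\to V_{\la'}$ of all monomials,
and let $\cA(\la',\la)\subset\cU(\la',\la)$ be the set of values at $\tau=0$ of
those of its elements which are regular there. The span and $\cA(\la',\la)$ have
the same dimension. Thus Theorem \ref{density} follows from
\begin{equation}\label{goal}
\cA(\la',\la)=\cU(\la',\la).
\end{equation}
We say that an operator on $V[\gamma]$ lies in $\cA$ if all its blocks do. These
operators form an algebra with $1$.

Identify the two tensor products of $V$ and $\hM$ by the flip. Let $\pi_j$ be
the projection onto the weight space of $\hM$ on which $\ell$ takes the value
$j$.

\begin{lem}\label{extract}
The operators $\Psi^*z^a\pi_j\Phi$ lie in $\cA$ for all $a\in\Z$, $j\in2\Z$.
\end{lem}
\begin{proof}
On a total weight space the blocks are now indexed by even integers $j$, bounded
below. On the $j$-th block $D$ is $\tau^j$ times a nonzero constant. Let $c_0$
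and $c_\infty$ be the Banach spaces over $\C((\tau))$ of null sequences and of
bounded sequences of block components. Then $\cL_\sigma:c_0\to c_\infty$ and
$D:c_\infty\to c_0$, and $D\cL_\sigma$ is completely continuous on $c_0$
$(\sigma=1,2)$.

Each of $\Theta^{\pm1}$ and $J^{\pm1}$ is lower unitriangular on $V\hot\hM$ and
upper unitriangular on $\hM\otimes V$. Hence $\cL_\sigma=L_\sigma N_\sigma$,
where
\[
L_1=Jc_{\hM,V},\quad N_1=J^{-1},\qquad L_2=J,\quad N_2=c_{V,\hM}^{-1}J^{-1}.
\]
Here $L_\sigma$ is lower triangular, $N_\sigma$ is upper triangular, and all
diagonal blocks are nonzero scalars.

We omit $\sigma$ for the moment. Let $s$ be odd, $y=\tau^{-s}$,
$\pi_<=\sum_{j<s}\pi_j$ and $\pi_>=1-\pi_<$. Write $1-yD\cL=\Lambda\Gamma$ with
$\Lambda=\pi_>-yD\pi_<$. Modulo $\tau$ we have
\[
\Gamma\equiv\Gamma_0:=\pi_<\cL+\pi_>,\qquad \Lambda^{-1}yD\equiv-\pi_< .
\]
The finite matrix $\pi_<\cL\pi_<=\pi_<L\pi_<N\pi_<$ is invertible. So
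$\Gamma_0$, $\Gamma$ and $1-yD\cL$ are invertible on $c_0$. Triangularity gives
$\Gamma_0N^{-1}\pi_<L^{-1}=\pi_<$. Therefore, as maps $c_\infty\to c_0$,
\[
H(s):=-(1-yD\cL)^{-1}yD\equiv N^{-1}\pi_<L^{-1}\pmod\tau .
\]

We now use Serre's Fredholm theory \cite[\S\S6--7]{Se}. If $B$ is completely
continuous, then $1-yB$ is invertible exactly when $\det(1-yB)\neq0$, and
$\det(1-yB)(1-yB)^{-1}$ is an everywhere norm convergent power series in $y$
whose coefficients are polynomials in $B$. Hence $H(s)$ is a norm limit of
linear combinations of the $(D\cL)^nD$.

Put $H_\sigma=H_\sigma(j+1)-H_\sigma(j-1)$. Then
$\widetilde\Psi^*z^aH_1\cL_1H_2\widetilde\Phi$ is a limit of linear combinations
of the $T^i_{m,n}[a]$. Each of its blocks lies in their span, since finite
dimensional subspaces are closed. Modulo $\tau$,
\[
H_1\cL_1H_2\equiv N_1^{-1}\,(\pi_jN_1N_2^{-1}\pi_j)\,L_2^{-1}
={\rm const}\cdot J\pi_jJ^{-1}
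\]
with a nonzero constant. The factors $J^{\pm1}$ cancel against those in
$\widetilde\Psi^*$ and $\widetilde\Phi$.
\end{proof}

\subsection{Quadratic elements}
Let $\Theta_{V,M}(z)$ and $\Theta_{M,V}(z)$ denote the action of $\Theta$ on
$V\otimes M_z$ and on $M_z\otimes V$.

\begin{lem}\label{traces}
For each weight $\beta$ of $M$, all the coefficients of
$\tr_{M_\beta}\Theta_{V,M}(z)$ and of $\tr_{M_\beta}\Theta_{M,V}(z)^{-1}$ lie in
$\cA$.
\end{lem}
\begin{proof}
In $\Psi(z')\Phi(z)$, project the factor $M$ onto $M_\beta$ and pair it with
$M'$. Up to nonzero scalars, the coefficients of the resulting series are among
the operators of Lemma \ref{extract}. Hence a linear form vanishing on
$\cA(\la',\la)$ kills this series, and so it kills the same contraction of
$\cN(z',z)$. This block of the contraction is a Laurent polynomial, and we may
evaluate it at the two points of Proposition \ref{miki}. The values are the two
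traces, up to nonzero scalars and a rescaling of $z$.
\end{proof}

\begin{lem}\label{quad}
The operators $B_{m,n}=x^-_{i,m}x^+_{i,n}$ lie in $\cA$ for all $i\in I$ and
$m,n\in\Z$.
\end{lem}
\begin{proof}
Let $\nu$ be the lowest weight of $M$, and let $\langle\,\cdot\,\rangle$ denote
the eigenvalue on the line $M_\nu$. We first show that
$\langle a_{i,\pm1}\rangle\ne0$. This eigenvalue is the sum of the eigenvalues
on the lowest vectors of $X_{C^2}$ and $X^*$. If $i^*\ne i$, then by (A3) only
the second is nonzero. If $i^*=i$, the sum is a nonzero multiple of
$C^{\pm2}+q^{\mp h^\vee}$, which is nonzero because $k$ is regular.

We take the terms of degree $\pm1$ in Lemma \ref{traces} and use
$\Theta=\Theta_+\Theta_0\Theta_-$ from (A2). In both $\Theta_{V,M}$ and
$\Theta_{M,V}^{-1}$, the factor which acts first lowers the classical weight of
$M$. So for $\beta=\nu$ only $\Theta_0$ contributes, and $\cA$ contains
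\[
\eta_\pm=\langle a_{i,\mp1}\rangle^{-1}\sum_{j,j'}\tilde b_{jj'}
\langle a_{j,\mp1}\rangle\,a_{j',\pm1},\qquad
(\tilde b_{jj'})=([b_{jj'}])^{-1}.
\]
By \eqref{ax},
\begin{equation}\label{ad}
[\eta_\pm,B_{m,n}]=C^{-1}B_{m,n\pm1}-B_{m\pm1,n}.
\end{equation}
For $\beta=\nu+\al_i$, the factor $\Theta_0$ contributes a linear combination
of the $a_{j,\mp1}$, and there is one further term, which passes through
$M_\nu$. For the two traces this term is a nonzero multiple of
\[
\langle x^-_{i,1}x^+_{i,0}\rangle\,B_{0,-1}\qquad\text{and}\qquad
\langle x^-_{i,0}x^+_{i,-1}\rangle\,B_{1,0},
\]
respectively. By \eqref{xpm} the two eigenvalues are nonzero multiples of
$\langle a_{i,1}\rangle$ and $\langle a_{i,-1}\rangle$. Thus $B_{0,-1}$ and
$B_{1,0}$ lie in $\cA$ modulo linear combinations of the $a_{j,\pm1}$.

Take commutators with $\eta_+$ and $\eta_-$, respectively. The linear terms give
scalars, so $\cA$ contains $C^{-1}B_{0,0}-B_{1,-1}$ and
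$C^{-1}B_{1,-1}-B_{0,0}$. As $C^2\ne1$, it contains $B_{0,0}$ and $B_{1,-1}$.
From
\[
[\eta_+,[\eta_-,B_{m,-m}]]=(1+C^{-2})B_{m,-m}-C^{-1}(B_{m+1,-m-1}+B_{m-1,-m+1})
\]
it contains all $B_{m,-m}$. Suppose that it contains all $B_{m,n}$ with $m+n=a$.
By \eqref{ad}, the $B_{m,n}$ with $m+n=a+1$ are nonzero multiples of one another
modulo $\cA$. On a given $V_\la$ they vanish for $n\gg0$. So all their blocks
lie in $\cA$. The same argument applies to $m+n=a-1$.
\end{proof}

\subsection{Proof of the theorems}
\begin{proof}[Proof of Theorem \ref{density}]
Let $\phi$ be a linear form on $\Hom(V_\la,V_{\la'})$ which vanishes on
$\cA(\la',\la)$. For a product of currents of total classical weight zero
consider
\[
\phi\big(x^{\ep_1}_{i_1}(z_1)\cdots x^{\ep_n}_{i_n}(z_n)\big)
\in\C((z_1))\cdots((z_n)).
\]
The ring on the right is a field. By \eqref{xx} and \eqref{xpm}, the two series
which differ by an interchange of adjacent currents become equal after
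multiplication by nonzero polynomials. Hence vanishing of the series does not
depend on the order of the currents. We can order them as a product of pairs
$x_i^-(z)x_i^+(z')$, and then the series vanishes by Lemma \ref{quad}. The
algebra $U_q$ is generated by the $x^\pm_{i,n}$ and by elements which are
scalars on weight spaces. So $\phi$ vanishes on $\cU(\la',\la)$. This proves
\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the equivalence recalled in Sec.~2.2, we may replace $Z_k$ and $W_\K$ by
$U_q$ and $V_\K$.

We claim that $V'[\gamma]\ne0$ for every nonzero subquotient $V'$ of $V_\K$.
Otherwise there are $\gamma'$, $i$, a sign $\pm$ and a nonzero $x\in V'[\gamma']$
with $V'[\gamma'\pm\al_i]=0$. Then $[x^\pm_{i,-m},x^\mp_{i,m}]x=0$ for all large
$m$. By \eqref{xpm} this forces $C^2=1$, which is excluded.

A $\cW$-submodule $S$ of $V_\K[\gamma]$ is graded, since $d\in\cW$. By Theorem
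\ref{density} it is stable under the elements of $U_q$ of classical weight zero.
Hence $S=(U_qS)[\gamma]$. If two submodules satisfy $V'[\gamma]=V''[\gamma]$,
then the claim applied to $(V'+V'')/(V'\cap V'')$ gives $V'=V''$. This proves
(i). An irreducible $V$ has finite dimensional weight spaces over $\C$, so it
stays irreducible over $\K$. This gives (ii).

For (iii), apply (i) to the graph of a $\cW$-homomorphism. It is the
$\gamma$-part of a unique submodule of $V^1_\K\oplus V^2_\K$. The projection of
this submodule to $V^1_\K$ is bijective on $\gamma$-parts, hence bijective by
the claim. So the submodule is the graph of a $U_q$-homomorphism.
\end{proof}

\section{The Deformed $W\!B_l$-Algebra}

Now let $\gh=B_l^{(1)}$ and $k=1$. In this section $r$ is a complex number with
$\{rn\}\{r^*n\}\ne0$ for all $n\neq0$, where $r^*=r-1$.

We recall the level-1 modules from \cite[Sec.~4.2.2]{FKO}. Let
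$\chi(w)=\sum\chi_nw^{-n}$ be the fermion with
\[
\chi_m\chi_n+\chi_n\chi_m=\delta_{m+n,0}\,\frac{q^m+q^{-m}}{q^{1/2}+q^{-1/2}},
\]
where $n\in\Z+\frac12$ (NS) or $n\in\Z$ (R). Let $\F^\chi$ be its $\Z_2$-graded
Fock space. Its lowest energy space $\F_0$ is spanned by $|0\rangle$ in the NS
case and by $|0\rangle,\chi_0|0\rangle$ in the R case. The spaces
$\F_{\la,\gamma,\kappa}$ of \cite{FKO} are, as modules over even operators,
\begin{equation}\label{Bsec}
\F_{\al,1}\otimes\F^\chi_{\rm even\ or\ odd}\otimes e^{\gamma}\otimes
e^{Q_{\mu+\kappa}},
\end{equation}
with $\gamma\in\cQ$ (NS) or $\gamma\in\bar\Lambda_l+\cQ$ (R). Put $\Pi=P-r^*h$
and $\beta_{j,n}=\{r^*n\}\al_{j,n}/[n]$, so that
\[
[\beta_{i,m},\beta_{j,n}]=\delta_{m+n,0}\frac{\{rm\}\{r^*m\}}{m}\,
\frac{[b_{ij}m]}{[m]} .
\]
For $j<l$ the screening currents $F_j(w)$ and $E_j(w)$ are
\begin{align*}
F_j^0(w)&=e^{-\al_j}\,w^{(\Pi+r^*\al_j/2,\al_j)/r}\,
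\no{\exp\Big(\sum_{n\ne0}\frac{\beta_{j,n}}{\{rn\}}w^{-n}\Big)},\\
E_j^0(w)&=e^{\al_j}e^{-Q_{\al_j}}\,w^{-(\Pi-r\al_j/2,\al_j)/r^*}\,
\no{\exp\Big(-\sum_{n\ne0}\frac{\beta_{j,n}}{\{r^*n\}}w^{-n}\Big)}.
\end{align*}
For $j=l$ they are $\chi(w)F_l^0(w)$ and $\chi(w)E_l^0(w)$, up to a constant.
They shift $\Pi$ by $r^*\al_j$ and $-r\al_j$, respectively. These formulas are
interchanged by the substitution $(r,r^*)\mapsto(-r^*,-r)$.

\subsection{A deformed fermion field}
The field which enters the odd current is not $\chi(z)$. It is modelled on a
product of two fermion emission operators (cf.\ \cite{Id}) at the points
$q^{\pm s}z$, and we define it directly. Let
\[
g(x)=\exp\Big(-\sum_{n>0}\frac{x^n}{n(q^{n/2}+q^{-n/2})}\Big),\qquad
\text{so that}\quad g(q^{1/2}x)g(q^{-1/2}x)=1-x .
\]
For parameters $(s,z)$ set
\[
h_+(w)=g(q^sw/z)\,g(q^{-s}w/z),\qquad
h_-(w)=\frac wz\,g(q^sz/w)\,g(q^{-s}z/w).
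\]
For an operator $\cO$ of parity $|\cO|$ from $\F^\chi$ to its completion,
consider the equation
\begin{equation}\label{Oeq}
h_-(w)\chi(w)\,\cO+(-1)^{|\cO|}h_+(w)\,\cO\,\chi(w)=0 .
\end{equation}

\begin{lem}\label{Olem}
\begin{itemize}
\item[(i)] Equation \eqref{Oeq} has a unique even solution $\cE_s(z)$ whose
block $\F_0\to\F_0$ is $1$. It has a unique odd solution
$\cO_s(z)=\cO_{-s}(z)$ with $\langle0|\cO_s(z)\chi_{-1/2}|0\rangle=z^{-1/2}$
(NS), or with block $\F_0\to\F_0$ equal to $\chi_0$ (R). The matrix elements of
$\cO_s(z)$ are powers of $z$ with coefficients in $\mathbb Q(q^{1/2},q^s)$. They
are regular at $\hbar=0$, where $\cO_s(z)=\chi(z)$.
\item[(ii)] The matrix elements of $\Xi(w)=h_+(w)\cO_s(z)\chi(w)$ are Laurent
polynomials in $w^{1/2}$. For $\ep=\pm1$ and $x=q^{\ep(1/2-s)}$,
\[
\Xi(xz)=\nu(x)\,\cE_{s-1}(q^\ep z),\qquad
\nu(x)=x^{1/2}\ \text{(NS)},\quad\nu(x)=\chi_0^2\,(1+x)\ \text{(R)}.
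\]
\end{itemize}
\end{lem}
\begin{proof}
(i) Regard $\cO$ as a linear form on $(\F^\chi)^*\otimes\F^\chi$. The
coefficient of $w^n$ in \eqref{Oeq} says that $\cO$ vanishes on the image of a
certain operator $\vartheta_n$. The anticommutator of $\chi(w)$ and $\chi(w')$
is supported at $w'=q^{\pm1}w$, and
\begin{equation}\label{hh}
h_\pm(q^{1/2}w)\,h_\pm(q^{-1/2}w)=(1-q^sw/z)(1-q^{-s}w/z)
\end{equation}
for both signs. The two terms of \eqref{Oeq} contribute to the anticommutators
of the $\vartheta_n$ with opposite signs. Hence all these anticommutators
vanish.

Filter by the total energy. The leading part of $\vartheta_n$ is the creation
operator $\chi_{-n}$ on $\F^\chi$ if $n\ge1$. It is a nonzero multiple of the
creation operator $\chi_{1-n}$ on $(\F^\chi)^*$ if $n\le0$. It is a combination
of the two, with nonzero coefficients, if $n=\frac12$. Hence
$(\F^\chi)^*\otimes\F^\chi$ is a free module over the exterior algebra of the
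$\vartheta_n$. Its space of generators is $\F_0^*\otimes\F_0$, together with
$\langle0|\otimes\chi_{-1/2}|0\rangle$ in the NS case. This gives existence and
uniqueness. The matrix elements are computed by a triangular recursion whose
coefficients are rational and regular at $\hbar=0$. At $\hbar=0$ we have
$h_+=-h_-=1-w/z$, and $\chi(z)$ is the normalized odd solution.

(ii) We also have $\Xi(w)=h_-(w)\chi(w)\cO_s(z)$. The two expressions bound the
powers of $w$ from below and from above. They also show that the block
$\F_0\to\F_0$ of $\Xi(w)$ is $\nu(w/z)$. Put
\[
R(w_1,w)=h_+(w)\,\Xi(w_1)\chi(w)=h_-(w_1)\chi(w_1)\,\Xi(w).
\]
Moving $\cO_s(z)$ to the left end and to the right end and using Wick's theorem,
we see that $(w_1-qw)(w_1-q^{-1}w)R(w_1,w)$ is antisymmetric. Its matrix
elements are Laurent polynomials, times $(w_1w)^{1/2}$ in the NS case. At
$w=q^{-\ep}w_1$ it is a monomial multiple of
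$h_+(w_1)h_+(q^{-\ep}w_1)\cO_s(z)$.

Now set $w_1=xz$. This Laurent polynomial vanishes at $w=w_1$, and by \eqref{hh}
also at $w=q^{-\ep}w_1$. Dividing by the two linear factors, we get
\[
\varrho(w)R(w_1,w)=-\varrho(w)R(w,w_1),\qquad
\varrho(w)=\frac{1-q^{-\ep}w/w_1}{1-w/w_1},
\]
where $\varrho$ is expanded in $w$ on the left and in $w^{-1}$ on the right. The
functional equation of $g$ shows that $\varrho h_\pm$ are the series $h_\pm$ for
the parameters $(s-1,q^\ep z)$. So $\Xi(w_1)$ is an even solution of
\eqref{Oeq} for these parameters, and (i) applies.
\end{proof}

\subsection{The odd current}
Define $y_{i,n}$ by $\beta_{j,n}=\sum_i\frac{[b_{ij}n]}{[n]}y_{i,n}$, and
$\varpi_i$ by $(\varpi_i,\al_j)=\delta_{ij}$. Set
\begin{align*}
Y_j(z)&=q^{2(\Pi,\varpi_j)}\,\no{\exp\Big(-\sum_{n\ne0}y_{j,n}z^{-n}\Big)}
\qquad(1\le j<l),\\
Y_l(z)&=q^{(\Pi,\varpi_l)}\,
\no{\exp\Big(-\sum_{n\ne0}\frac{y_{l,n}}{q^{n/2}+q^{-n/2}}z^{-n}\Big)}.
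\end{align*}
For $\ep\in\{\pm1\}^l$ put $z_1=z$, $z_{j+1}=q^{-\ep_j}z_j$ and
\[
m_\ep(z)=\no{Y_l(q^{-\ep_l/2}z_l)^{\ep_l}\prod_{j<l}
Y_j(z_{j+1})^{(\ep_j-\ep_{j+1})/2}} .
\]
These monomials follow the pattern of the $q$-character of the spin module; cf.\
\cite{FR,FM}.

\begin{dfn}
The deformed $W\!B_l$-algebra is the superalgebra generated by $d$ and the modes
of
\[
G(z)=\sum_{\ep\in\{\pm1\}^l}\ep_1\cdots\ep_l\;m_\ep(z)\;\cO_{r-1/2}(z_{l+1}).
\]
\end{dfn}

Recall that the Fateev--Lukyanov algebra $W\!B_l$ with central charge
$(l+\frac12)\big(1-\frac{2l(2l-1)}{rr^*}\big)$ is, for generic $r$, generated by
the odd field
\[
G^{FL}(z)=\no{(\al_0\partial+b_1(z))\cdots(\al_0\partial+b_l(z))}\,
z^{-1/2}\chi(z),\qquad \al_0^2=1/rr^* .
\]
Here the $b_j(z)$ are orthonormal free boson currents and $\chi$ is taken at
$q=1$ \cite{FL,Ge}. The following theorem proves \cite[Conjecture 4.8]{FKO}.

\begin{thm}\label{WB}
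\begin{itemize}
\item[(i)] $G(z)$ is a $W$-current, the brackets with $E_l(w)$ and $F_l(w)$
being anticommutators.
\item[(ii)] As $\hbar\to0$ with $r$ and $\Pi$ fixed,
\[
G(z)=(-2\hbar/\al_0)^l\,z^{l+1/2}\,G^{FL}(z)+O(\hbar^{l+1}).
\]
\item[(iii)] Let $q$ be transcendental, or let $\hbar$ be a formal variable. For
generic $r$ and $\mu$, each space \eqref{Bsec} is an irreducible module of the
even part of the deformed $W\!B_l$-algebra.
\end{itemize}
\end{thm}
\begin{proof}
(i) The definition of $G(z)$ is invariant under $(r,r^*)\mapsto(-r^*,-r)$, so it
suffices to treat $F_j$. In a normal ordered product with $F^0_j$, we place the
zero modes of the $Y$'s on the right and evaluate them at $\Pi+r^*\al_j/2$. Put
$A_j(z)=q^{2(\Pi,\al_j)}\no{\exp(-\sum_{n\neq0}\beta_{j,n}z^{-n})}$. Then
\begin{equation}\label{AF}
\no{A_j(z)^{-1}F_j^0(q^rz)}=F^0_j(q^{-r}z).
\end{equation}
With $Y_0=1$, $\widetilde Y_j=Y_j$ for $j<l$ and
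$\widetilde Y_l(z)=\no{Y_l(q^{1/2}z)Y_l(q^{-1/2}z)}$, we have
\[
A_j(z)=\no{\frac{Y_j(qz)Y_j(q^{-1}z)}{Y_{j-1}(z)\widetilde Y_{j+1}(z)}}
\quad(j<l),\qquad
A_l(z)=\no{\frac{\widetilde Y_l(z)}{Y_{l-1}(z)}} .
\]
Hence $m_\ep$ is multiplied by $A_j(z_j)^{-1}$ when $(\ep_j,\ep_{j+1})$ changes
from $(+,-)$ to $(-,+)$, for $j<l$. It is multiplied by $A_l(z_l)^{-1}$ when
$\ep_l$ changes from $+$ to $-$. Moreover $F_j^0$ commutes with $Y_i$ for
$i\ne j$.

Let $j<l$. Both $Y_j(z)F_j^0(w)$ and $F_j^0(w)Y_j(z)$ are expansions of
\[
q^{r^*}\frac{1-q^{-r^*}w/z}{1-q^{r^*}w/z}\,\no{Y_j(z)F_j^0(w)} .
\]
So $[m_\ep,F_j(w)]$ vanishes if $\ep_j=\ep_{j+1}$, and otherwise it equals
\[
\ep_j\{r^*\}\,\delta(q^{\ep_jr}w/z_j)\,\no{m_\ep F^0_j(w)} .
\]
The two terms of $G(z)$ with $(\ep_j,\ep_{j+1})=(+,-),(-,+)$ have the same sign
and the same fermionic factor. By \eqref{AF} their contributions add up to
$S(w)-S(w/p)$, where $S(w)$ is the contribution of the first.

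Let $j=l$, and write $\varepsilon=\ep_l$, $x=q^{\varepsilon r}w/z_l$. The
contractions are
\begin{align*}
Y_l(z)F^0_l(w)&=q^{r^*/2}\frac{g(q^{-r^*}w/z)}{g(q^{r^*}w/z)}\,
\no{Y_l(z)F^0_l(w)},\\
F^0_l(w)Y_l(z)&=q^{-r^*/2}\frac{g(q^{r^*}z/w)}{g(q^{-r^*}z/w)}\,
\no{Y_l(z)F^0_l(w)} .
\end{align*}
Let $h_\pm$ be the series for the parameters $(r-\frac12,q^{-\varepsilon}z_l)$.
The functional equation of $g$ gives
\[
m_\ep F^0_l(w)=q^{\varepsilon r^*/2}\frac{h_+(w)}{1-x}\no{m_\ep F_l^0(w)},\qquad
F^0_l(w)m_\ep=q^{\varepsilon r^*/2}\frac{x^{-1}h_-(w)}{1-x^{-1}}
\no{m_\ep F^0_l(w)} .
\]
By Lemma \ref{Olem}(ii), the anticommutator of $m_\ep\cO_{r-1/2}(z_{l+1})$ with
$\chi(w)F_l^0(w)$ is therefore
\[
q^{\varepsilon r^*/2}\nu(q^{-\varepsilon r^*})\;\delta(q^{\varepsilon r}w/z_l)\;
\cE_{r-3/2}(z_l)\,\no{m_\ep F_l^0(w)} .
\]
(In the NS case the delta function has half-integer powers.) The scalar in front
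does not depend on $\varepsilon$. The terms with $\varepsilon=\pm1$ have
opposite signs in $G(z)$, so \eqref{AF} again gives $S(w)-S(w/p)$.

(ii) Let $\mathsf T$ be the shift $z\mapsto qz$. Regrouping the factors of
$m_\ep$, we obtain the Miura formula
\[
G(z)=\no{(B_1^+(z)\mathsf T^{-1}-B_1^-(z)\mathsf T)\cdots
(B_l^+(z)\mathsf T^{-1}-B_l^-(z)\mathsf T)}\;\cO_{r-1/2}(z),
\]
where $B_j^\pm(z)=Y_j(q^{\mp1}z)^{\pm1/2}Y_{j-1}(z)^{\mp1/2}$ for $j<l$ and
$B_l^\pm(z)=Y_l(q^{\mp1/2}z)^{\pm1}Y_{l-1}(z)^{\mp1/2}$. At $\hbar=0$ define a
vector valued current $\mathsf J(z)$ by
$(\mathsf J(z),\al_j)=(\Pi,\al_j)-r^*\sum_{n\ne0}\al_{j,n}z^{-n}$. Its
components in the standard orthonormal basis satisfy
$[\mathsf J_{i,m},\mathsf J_{j,n}]=rr^*m\,\delta_{ij}\delta_{m+n,0}$, and
$B_j^\pm=1\pm\hbar\mathsf J_j+O(\hbar^2)$. Hence the $j$-th factor is
$2\hbar(\mathsf J_j(z)-z\partial)+O(\hbar^2)$, while
$\cO_{r-1/2}(z)=\chi(z)+O(\hbar)$. This gives (ii) with
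$b_j(z)=-\al_0z^{-1}(\mathsf J_j(z)-l+j-\frac12)$.

(iii) We show that the even products of modes of $G(z)$ span all linear maps
between any two homogeneous components of \eqref{Bsec}. The matrix elements are
rational functions over $\mathbb Q$ in $q^{1/2}$, $q^r$ and the
$q^{(\Pi,\varpi_j)}$. So it suffices to show that a maximal minor is not
identically zero. By (ii) it is enough to do this for $G^{FL}$, for one value of
$\al_0$ and of the zero modes $b_{j,0}$.

For $0\le j<l$ let $W_j(w)$ be the coefficient of $(z-w)^{-2j-1}$ in the
operator product $G^{FL}(z)G^{FL}(w)$. Its modes are linear combinations of
anticommutators of modes of $G^{FL}$. By Wick's theorem,
$W_j=P_j(b_1,\dots,b_l)$ plus terms containing derivatives or fermions, where
$P_j$ is homogeneous of degree $2(l-j)$. A term of $P_j$ with $c$ boson
contractions carries the factor $\al_0^{2j-2c}$. The terms with $c=0$ add up to
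$(-1)^j(2j)!\,\al_0^{2j}$ times the elementary symmetric polynomial of degree
$l-j$ in $b_1^2,\dots,b_l^2$. So the Jacobian of $P_0,\dots,P_{l-1}$ is nonzero
for generic $\al_0$.

Put $b_{i,0}=\upsilon_i/\tau$ with $\upsilon\in\C^l$ generic, and let
$\tau\to0$. The leading coefficients of the modes of $G^{FL}$ are
$\upsilon_1\cdots\upsilon_l\,\chi_n$. Those of the nonzero modes of $W_j$ are
$\sum_i\partial_iP_j(\upsilon)\,b_{i,n}$. Thus the leading coefficients of even
elements generate all $b_{i,n}$ $(n\ne0)$ and all $\chi_m\chi_n$. These
operators induce all linear maps between homogeneous components of
\eqref{Bsec}. So the required minor is nonzero for small $\tau$.
\end{proof}

\appendix
\section{The Comultiplications of $U_q(\gh)$}

\noindent{\bf (A1)} \cite[Chapters 4, 32]{Lu}. The standard comultiplication is
given on the Chevalley generators by
$\Delta(\mathsf e_i)=\mathsf e_i\otimes1+t_i\otimes\mathsf e_i$ and
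$\Delta(\mathsf f_i)=\mathsf f_i\otimes t_i^{-1}+1\otimes\mathsf f_i$
$(0\le i\le l)$. The quasi-$R$-matrix is a series
$\Theta\in1+\prod_{\nu>0}(U_q)_{-\nu}\otimes(U_q)_\nu$, where $\nu$ runs over
the positive cone of the affine root lattice. For weight modules $A,B$ the maps
\[
c_{A,B}=\Theta\circ q^{-({\rm wt},{\rm wt})}\circ{\rm flip}:\
A\otimes B\longrightarrow B\otimes A
\]
are intertwiners, in the completion if necessary. They are natural in $A$ and
$B$ and satisfy the hexagon identities.

For a finite dimensional module $N$, let $N_z$ be its twist in which an element
of degree $n$ is multiplied by $z^n$. We have intertwiners
$\ev_N:N^*\otimes N\to\C$ and $\coev_N:\C\to N\otimes N^*$. If $V$ has level
$k$, then the factor $q^{-({\rm wt},{\rm wt})}$ contains $C^{-d}$ acting on
$N[z^{\pm1}]$. We thus obtain
\[
c_{N,V}:N_z\otimes V\to V\otimes N_{Cz},\qquad
c_{V,N}:V\otimes N_z\to N_{Cz}\otimes V .
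\]
The first is a power series in $z$. The second is a polynomial in $z^{-1}$ on
each vector.

\medskip\noindent{\bf (A2)} \cite{KT,Be,Da,EKP}. There is a factorization
$\Theta=\Theta_+\Theta_0\Theta_-$, corresponding to the positive roots of the
forms $\al+n\delta$, $n\delta$ and $n\delta-\al$, where $\al$ is a positive root
of $\g$. Each factor has constant term $1$. Its other components have weight
$\nu=\beta+n\delta$, where $\beta>0,\,n\ge0$ for $\Theta_+$; $\beta=0,\,n\ge1$
for $\Theta_0$; and $\beta<0,\,n\ge1$ for $\Theta_-$. Up to nonzero scalars and
monomials in $t_i$ and $C$, the components of $\Theta_+,\Theta_0,\Theta_-$ of
weight $\al_i,\ \delta,\ \delta-\al_i$ are, respectively,
\[
x^-_{i,0}\otimes x^+_{i,0},\qquad
\sum_{j,j'}\tilde b_{jj'}\,a_{j,-1}\otimes a_{j',1},\qquad
x^+_{i,-1}\otimes x^-_{i,1},
\]
where $(\tilde b_{jj'})=([b_{jj'}])^{-1}$. With $J=\Theta_+^{-1}$, the twisted
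comultiplication $\Delta^D=J\Delta J^{-1}$ is the Drinfeld comultiplication.
With $C_1=C\otimes1$ and $C_2=1\otimes C$ it reads
\begin{align*}
\Delta^Dx_i^+(w)&=x_i^+(w)\otimes1+\varphi_i(C_1w)\otimes x_i^+(C_1w),&
\Delta^D\psi_i(w)&=\psi_i(C_2w)\otimes\psi_i(w),\\
\Delta^Dx_i^-(w)&=1\otimes x_i^-(w)+x_i^-(C_2w)\otimes\psi_i(w),&
\Delta^D\varphi_i(w)&=\varphi_i(C_2^{-1}w)\otimes\varphi_i(w).
\end{align*}

\noindent{\bf (A3)} \cite[Sec.~6]{FM}. Let $X_i$ be the fundamental modules, and
define $i^*$ by $\al_{i^*}=-w_0\al_i$. Then
$X_i^*\cong(X_{i^*})_{q^{-h^\vee}}$. The module $(X_i)_x\otimes X_j$ is
irreducible unless $x=q^{m/r^\vee}$ for an integer $m$ with
$2\le|m|\le r^\vee h^\vee$. The eigenvalue of $a_{j,\pm1}$ on the lowest vector
of $X_i$ is nonzero exactly when $j=i^*$. These eigenvalues add under tensor
products of lowest vectors.

\end{document}
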